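\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{\textbf{Short proofs of the curvature theorems for\\ anti-quasi-Sasakian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Di Pinto and Dileo that an anti-quasi-Sasakian (aqS) manifold has constant $\xi$-sectional curvature $1$ exactly when its structure belongs to a double aqS-Sasakian structure. The proof includes the transverse hyperk\"ahler structure, the second aqS structure and the null Sasakian $\eta$-Einstein structure. It rests on one observation: a comparison of complex types shows that $\nabla\xi$ is transversely parallel. We also show, independently of this theorem, that an aqS manifold of constant sectional curvature is flat and cok\"ahler, by computing the curvature of one transverse plane in two ways.
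\end{abstract}
\bigskip

{\noindent\small \textbf{MSC (2020):} Primary: 53C15, 53C25. Secondary: 53C26, 53D15.
\smallskip

\noindent\textbf{Keywords and phrases:} anti-quasi-Sasakian manifold, $\xi$-sectional curvature, hyperk\"ahler structure, $\eta$-Einstein, Riemannian submersion.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Anti-quasi-Sasakian (aqS) manifolds were defined by D.~Di Pinto and G.~Dileo \cite{DD} as a counterpart of the quasi-Sasakian manifolds of D.~E.~Blair \cite{Blair-qS}, and were studied further in \cite{Dacko,DiPinto}. They are the almost contact metric manifolds $(M,\f,\xi,\eta,g)$ with
\[d\Phi=0,\qquad N_\f=2d\eta\otimes\xi.\]
In both classes the geometry transverse to $\xi$ is K\"ahler. The difference is that $\f$ preserves $d\eta$ in Blair's class and changes its sign in the aqS class.

The central result of \cite{DD} concerns the operators $\psi=-\nabla\xi$ and $A=\f\psi$. It says that all planes containing $\xi$ have curvature $1$ if and only if $(A,\f,\psi,\xi,\eta,g)$ is a \textit{double aqS-Sasakian structure} \cite[Theorem 4.7]{DD}. The manifold is then transversely hyperk\"ahler, $A$ is a second aqS structure, and $\psi$ is null Sasakian $\eta$-Einstein \cite[Theorem 3.4, Remark 4.13]{DD}. From this the authors deduce that an aqS manifold of constant curvature is flat and cok\"ahler \cite[Theorem 4.16]{DD}. For quasi-Sasakian manifolds the corresponding question had been settled by Z.~Olszak \cite{Olszak}.

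The original proof starts from a formula for $\nabla\f$. It derives three identities for the covariant derivative of $d\eta$ and combines them to show that $g(\cdot,A\cdot)$ is closed \cite[Theorem 1.12, Lemma 4.4, Proposition 4.5]{DD}. Integrability of the new structures is a further step, which uses an identity for Nijenhuis tensors from \cite{CMD} and Hitchin's lemma \cite[Lemma 6.8]{Hitchin}. The constant curvature theorem depends on all of this, through a homothety and the Ricci tensor. P.~Dacko \cite{Dacko} gave simplified proofs of some basic properties of aqS manifolds and recomputed the Jacobi operator of $\xi$, but he treats neither the double structure nor constant sectional curvature. We know of no other proof of the two theorems.

Here we prove parallelism first. On a local space of leaves, $\psi$ induces an operator $P$ that anticommutes with the K\"ahler structure $J$. Because $d\eta$ is closed, any derivative of $P$ in a $(0,1)$-direction vanishes on vectors of type $(1,0)$. If $P^2=-I$, the kernel of this derivative is $P$-invariant, and $P$ exchanges the two types. So $P$ is parallel (Lemma \ref{Lemma:parallel}). Closedness and integrability then follow together, and none of the intermediate identities above, nor Hitchin's lemma, is needed (Theorem \ref{Thm:main}).

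Finally, we detach the constant curvature theorem from hyperk\"ahler geometry. If $M$ has constant curvature $\kappa$ and $\psi X\neq0$, the transverse plane spanned by $X$ and $\psi X$ has curvature both $\kappa/4$ and $4\kappa$ (Theorem \ref{Thm:constant}). No result of \cite{DD} is assumed. The textbook facts that we use are stated in Section \ref{Sec:review}.

\section{AqS manifolds and their transverse geometry}
\subsection{Review of definitions and classical facts}\label{Sec:review}

We keep the conventions of \cite{DD}. An \textit{almost contact metric structure} $(\f,\xi,\eta,g)$ on a manifold $M$, of odd dimension at least $3$, satisfies
\[\f^2=-I+\eta\otimes\xi,\qquad \eta(\xi)=1,\qquad g(\f X,\f Y)=g(X,Y)-\eta(X)\eta(Y).\]
Then $\f\xi=0$, $\eta\circ\f=0$, $\eta=g(\xi,\cdot)$, and $\f$ is skew-symmetric. Vectors in $\D=\ker\eta$ are called \textit{horizontal}, and multiples of $\xi$ \textit{vertical}. We put $\Phi=g(\cdot,\f\cdot)$ and $N_\f=[\f,\f]+d\eta\otimes\xi$, where
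\begin{align*}
[\f,\f](X,Y)&=[\f X,\f Y]+\f^2[X,Y]-\f[X,\f Y]-\f[\f X,Y],\\
d\eta(X,Y)&=X(\eta(Y))-Y(\eta(X))-\eta([X,Y]).
\end{align*}
Since $\eta\circ\f=0$, these definitions give
\begin{equation}\label{eq:vertical}
\eta(N_\f(X,Y))=d\eta(X,Y)-d\eta(\f X,\f Y).
\end{equation}
The structure is
\begin{itemize}[noitemsep]
\item[-] \textit{anti-quasi-Sasakian} if $d\Phi=0$ and $N_\f=2d\eta\otimes\xi$;
\item[-] \textit{Sasakian} if $d\eta=2\Phi$ and $N_\f=0$;
\item[-] \textit{cok\"ahler} if $d\Phi$, $d\eta$ and $N_\f$ all vanish.
\end{itemize}
It is \textit{$\eta$-Einstein} if $\Ric=\mu g+\nu\,\eta\otimes\eta$ with $\mu,\nu$ constant. Among Sasakian $\eta$-Einstein structures, the \textit{null} case is $\mu=-2$ (see \cite{BGM}).

\begin{definition}[\cite{DD}]
A \textit{double aqS-Sasakian structure} $(\f_1,\f_2,\f_3,\xi,\eta,g)$ consists of three almost contact metric structures $(\f_i,\xi,\eta,g)$ such that $\f_i\f_j=\f_l=-\f_j\f_i$ for each cyclic permutation $(i,j,l)$ of $(1,2,3)$, and
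\[d\Phi_1=d\Phi_2=0,\qquad d\eta=2\Phi_3.\]
\end{definition}

Such a structure makes $\D$ a quaternionic Hermitian vector bundle. Hence $\dim M=4n+1$, and the frame bundle reduces to $Sp(n)\times1$.

We write $\nabla$, $K$ for the Levi-Civita connection and the sectional curvature of $(M,g)$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. On a second Riemannian manifold $(B,k)$ we write $\nabla'$, $K'$. The following facts are classical.
\begin{enumerate}[label=(F\arabic*)]
\item An almost Hermitian structure $(J,k)$ is K\"ahler, that is, $[J,J]=0$ and $k(\cdot,J\cdot)$ is closed, if and only if $\nabla'J=0$ \cite[Chap.~IX, \S4]{KN}.
\item If $\pi:M\to B$ is a Riemannian submersion and $X,Y$ are orthonormal horizontal fields, then $K'(\pi_*X,\pi_*Y)=K(X,Y)+\frac34|[X,Y]^v|^2$, where $v$ denotes the vertical part \cite{ONeill}.
\item A hyperk\"ahler metric is Ricci-flat \cite[Chap.~14]{Besse}, and a Sasakian manifold satisfies $\Ric(\xi,\cdot)=(\dim M-1)\eta$ \cite[Chap.~7]{Blair}.
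\item On a K\"ahler manifold of constant holomorphic sectional curvature $c$, one has $K'(X,Y)=\frac c4\big(1+3k(JX,Y)^2\big)$ for orthonormal $X,Y$ \cite[Chap.~IX, \S7]{KN}.
\end{enumerate}
Apart from its formula for the Ricci tensor, Theorem \ref{Thm:main} uses only (F1).

\subsection{Passing to the space of leaves}

The facts in this subsection are due to \cite{DD} (see also \cite{Dacko}). We derive them from the definitions, without computing $\nabla\f$.

\begin{proposition}\label{Prop:basic}
Let $(M,\f,\xi,\eta,g)$ be an aqS manifold, and put $\psi=-\nabla\xi$, $A=\f\psi$. Then:
\begin{enumerate}[label=(\roman*)]
\item the flow of $\xi$ preserves $\eta$, $\f$ and $g$, hence also $\psi$;
\item $\psi$ and $A$ are skew-symmetric, $d\eta=2g(\cdot,\psi\cdot)$, and
\[\psi\xi=0,\qquad \eta\circ\psi=0,\qquad \f\psi=-\psi\f,\qquad A^2=\psi^2;\]
\item $K(\xi,X)=-g(\psi^2X,X)=|\psi X|^2$ for every unit horizontal vector $X$.
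\end{enumerate}
\end{proposition}
\begin{proof}
(i) Substituting $N_\f=2d\eta\otimes\xi$ in \eqref{eq:vertical} gives
\begin{equation}\label{eq:anti}
d\eta(\f X,\f Y)=-d\eta(X,Y).
\end{equation}
In particular $d\eta(\xi,\cdot)=0$, so Cartan's formula gives $\Lie_\xi\eta=0$. It also gives $\Lie_\xi\Phi=0$, because $d\Phi=0$ and $\Phi(\xi,\cdot)=0$. Next,
\[\f\circ\Lie_\xi\f=-N_\f(\xi,\cdot)=0,\qquad \eta\circ\Lie_\xi\f=\Lie_\xi(\eta\circ\f)=0,\]
so $\Lie_\xi\f=0$. Thus the flow also preserves $g=\Phi(\f\cdot,\cdot)+\eta\otimes\eta$.

(ii) As $\xi$ is Killing, $\psi$ is skew-symmetric, and
\[d\eta(X,Y)=g(\nabla_X\xi,Y)-g(\nabla_Y\xi,X)=2g(X,\psi Y).\]
Now \eqref{eq:anti} reads $\f\psi\f=\psi$. This yields $\psi\xi=0$, $\eta\circ\psi=0$, $A^2=\psi^2$ and $\f\psi=\f^2\psi\f=-\psi\f$. The last equality shows that $A$ is skew-symmetric.

(iii) Extend $X$ to a local field commuting with $\xi$. By (i), $\psi X$ commutes with $\xi$ too. Since $\nabla_\xi\xi=-\psi\xi=0$,
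\[R(X,\xi)\xi=-\nabla_\xi\nabla_X\xi=\nabla_\xi(\psi X)=\nabla_{\psi X}\xi=-\psi^2X.\qedhere\]
\end{proof}

Everything that we shall prove is local. We may therefore replace $M$ by a flow box of the Killing field $\xi$, and obtain a Riemannian submersion $\pi:(M,g)\to(B,k)$ whose fibres are the integral curves of $\xi$. The \textit{lift} of a $(1,1)$-tensor field $L$ on $B$ is the $\D$-valued $(1,1)$-tensor field $\tilde L$ with $\pi_*\circ\tilde L=L\circ\pi_*$. Lifting respects products, and the lifts are exactly the flow-invariant $\D$-valued $(1,1)$-tensor fields that vanish on $\xi$.

\begin{lemma}\label{Lemma:lift}
Let $(L,k)$ be an almost Hermitian structure on $B$. Then $(\tilde L,\xi,\eta,g)$ is an almost contact metric structure, and $(L,k)$ is K\"ahler if and only if $g(\cdot,\tilde L\cdot)$ is closed and $N_{\tilde L}$ is vertical. In that case
\begin{equation}\label{eq:N}
N_{\tilde L}(X,Y)=\big(d\eta(X,Y)-d\eta(\tilde LX,\tilde LY)\big)\xi.
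\end{equation}
\end{lemma}
\begin{proof}
The first claim holds because $\pi_*$ is an isometry on $\D$. The equivalence follows from
\[g(\cdot,\tilde L\cdot)=\pi^*\big(k(\cdot,L\cdot)\big),\qquad \pi_*N_{\tilde L}(X,Y)=[L,L](\pi_*X,\pi_*Y),\]
where the second identity holds because $\pi_*$ preserves brackets of projectable fields. Equation \eqref{eq:N} is then \eqref{eq:vertical} for $\tilde L$.
\end{proof}

By Proposition \ref{Prop:basic}, the tensor fields $\f$, $\psi$, $A$ are the lifts of skew-symmetric tensor fields $J$, $P$, $JP$ on $B$, with $PJ=-JP$. By Lemma \ref{Lemma:lift}, $(J,k)$ is K\"ahler. The $2$-form $\omega=k(\cdot,P\cdot)$ is closed, since $2\pi^*\omega=d\eta$. Finally, $\eta([X,Y])=-d\eta(X,Y)=2g(\psi X,Y)$ for horizontal $X,Y$. When these are orthonormal, (F2) becomes
\begin{equation}\label{eq:ONeill}
K'(\pi_*X,\pi_*Y)=K(X,Y)+3g(\psi X,Y)^2.
\end{equation}

\section{The Riemannian curvature theorems}
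\subsection{Constant \texorpdfstring{$\xi$}{xi}-sectional curvature}

The following lemma carries the whole argument. Criteria of this kind are known in hyperk\"ahler geometry (compare \cite{BiqGau} and \cite[Lemma 2.1.3]{Scarpa}), and we claim no novelty for it. Its proof is an elementary form of the familiar fact that a holomorphic isometry between Hermitian holomorphic bundles preserves their Chern connections.

\begin{lemma}\label{Lemma:parallel}
Let $(B,J,k)$ be a K\"ahler manifold, and let $P$ be a skew-symmetric $(1,1)$-tensor field with $PJ=-JP$ and $P^2=-I$. If $\omega=k(\cdot,P\cdot)$ is closed, then $\nabla'P=0$.
\end{lemma}
\begin{proof}
Extend all tensors and $\nabla'$ complex linearly. The eigenbundles $T^{1,0}$ and $T^{0,1}$ of $J$ are isotropic for $k$, and $P$ exchanges them. Hence $\omega$ vanishes on any two vectors of opposite type. The eigenbundles are parallel, so each $\nabla'_V\omega$ has the same property.

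Fix $W\in T^{0,1}$ and put $S=\nabla'_WP$. For $Y,Z\in T^{1,0}$ we have
\[0=d\omega(W,Y,Z)=(\nabla'_W\omega)(Y,Z)+(\nabla'_Y\omega)(Z,W)+(\nabla'_Z\omega)(W,Y)=(\nabla'_W\omega)(Y,Z).\]
So for $Z\in T^{1,0}$ the expression $k(Y,SZ)=(\nabla'_W\omega)(Y,Z)$ vanishes for $Y$ of either type. That is, $S=0$ on $T^{1,0}$. Differentiating $P^2=-I$ gives $SP=-PS$, so $S=0$ on $P(T^{1,0})=T^{0,1}$ as well. Thus $\nabla'_WP=0$. As $P$ is real, conjugation gives $\nabla'_{\overline W}P=0$.
\end{proof}

\begin{theorem}[Di Pinto--Dileo]\label{Thm:main}
For an anti-quasi-Sasakian manifold $(M,\f,\xi,\eta,g)$, with $\psi=-\nabla\xi$ and $A=\f\psi$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $K(\xi,X)=1$ for every unit horizontal vector $X$;
\item[(b)] $\psi^2=A^2=-I+\eta\otimes\xi$;
\item[(c)] $(A,\f,\psi,\xi,\eta,g)$ is a double aqS-Sasakian structure.
\end{itemize}
When they hold, $\dim M=4n+1$, the frame bundle reduces to $Sp(n)\times1$, and $M$ is transversely hyperk\"ahler. Moreover, $(A,\xi,\eta,g)$ is anti-quasi-Sasakian and $(\psi,\xi,\eta,g)$ is null Sasakian $\eta$-Einstein, with Ricci tensor and scalar curvature
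\begin{equation}\label{eq:Ric}
\Ric=-2g+(4n+2)\,\eta\otimes\eta,\qquad s=-4n.
\end{equation}
\end{theorem}
\begin{proof}
The operator $\psi^2=A^2$ is symmetric, preserves $\D$ and vanishes on $\xi$. So (a) and (b) are equivalent by Proposition \ref{Prop:basic}(iii). Condition (c) contains (b) by definition.

Assume (b). Then $P^2=-I$, and $P$ is parallel by Lemma \ref{Lemma:parallel}. Thus $J$ and $P$ are anticommuting parallel orthogonal complex structures, and $(JP,J,P,k)$ is a hyperk\"ahler structure on $B$. By (F1) and Lemma \ref{Lemma:lift}, the lifts $A,\f,\psi$ define almost contact metric structures with closed fundamental forms. They inherit the quaternionic identities, and $d\eta=2g(\cdot,\psi\cdot)$. This proves (c), and with it the claims on the dimension and the frame bundle.

The form $d\eta=2g(\cdot,\psi\cdot)$ is preserved by $\psi$. It changes sign under $A$, because $A\psi=-\psi A$. Hence \eqref{eq:N} gives $N_\psi=0$ and $N_A=2d\eta\otimes\xi$. So $(\psi,\xi,\eta,g)$ is Sasakian and $(A,\xi,\eta,g)$ is aqS.

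Lastly, (F3) shows that $\Ric(\xi,\cdot)=4n\,\eta$ and that $B$ is Ricci-flat. Complete a unit horizontal vector $X$ to an orthonormal basis $X,e_2,\dots,e_{4n}$ of $\D$. By \eqref{eq:ONeill},
\[\Ric(X,X)=K(\xi,X)+\sum_{i=2}^{4n}\big(K'(\pi_*X,\pi_*e_i)-3g(\psi X,e_i)^2\big)=1+0-3=-2.\]
Polarizing, and then taking the trace, we obtain \eqref{eq:Ric}.
\end{proof}

\begin{remark}
Conditions (a)--(c) also hold as soon as the aqS structure is a member of \emph{some} double aqS-Sasakian structure. Indeed, $d\eta=2\Phi_3$ and Proposition \ref{Prop:basic}(ii) force $\f_3=\psi$, which gives (b).
\end{remark}

\subsection{Constant sectional curvature}

The next proof uses neither Lemma \ref{Lemma:parallel} nor Theorem \ref{Thm:main}. It starts from the identity $d\eta(X,\f X)=0$, which Di Pinto \cite{DiPinto} used for a different purpose, namely to show that compact aqS manifolds have $b_2>0$.

\begin{theorem}[Di Pinto--Dileo]\label{Thm:constant}
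An anti-quasi-Sasakian manifold of constant sectional curvature $\kappa$ is flat and cok\"ahler.
\end{theorem}
\begin{proof}
Let $X$ be any unit horizontal vector. Since $A$ is skew-symmetric,
\[g(\psi X,\f X)=-g(AX,X)=0.\]
Thus \eqref{eq:ONeill}, with $Y=\f X$, shows that the K\"ahler manifold $(B,J,k)$ has constant holomorphic sectional curvature $\kappa$.

By Proposition \ref{Prop:basic}(iii), $\kappa=|\psi X|^2$. If $\kappa\neq0$, then $Y=\psi X/|\psi X|$ is a unit horizontal vector orthogonal to $X$ and to $\f X$. Now (F4) and \eqref{eq:ONeill} give
\[\frac\kappa4=K'(\pi_*X,\pi_*Y)=\kappa+3|\psi X|^2=4\kappa,\]
a contradiction. So $\kappa=0$ and $\psi=0$. Then $d\eta=0$ and $N_\f=2d\eta\otimes\xi=0$, and the structure is cok\"ahler.
\end{proof}

\end{document}
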